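# A short proof of posterior concentration for the base measure of a hierarchical Dirichlet process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nguyen (Bernoulli, 2016) proved that the posterior of the base measure in a hierarchical Dirichlet process mixture concentrates in Wasserstein distance. His proof constructs test sets with regular boundaries in the space of measures, and needs a true base measure with finite or geometrically sparse support. We replace that construction by one application of the Cauchy–Schwarz inequality. The result holds for every base measure and every group size, with a smaller remainder. We also give short proofs of his two companion theorems, on marginal densities and on borrowing strength.

## 1. Setting and results

Let $\Theta\subset\mathbb R^d$ be a bounded Borel set of diameter $D$. Let $(f_\theta)_{\theta\in\Theta}$ be a measurable family of probability densities, and write $f_\mu=\int f_\theta\,\mu(d\theta)$. We identify densities with measures. The model is
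$$G\sim\Pi,\qquad Q_1,\dots,Q_m\mid G\overset{iid}\sim \mathrm{DP}(\alpha G),\qquad Y_{i1},\dots,Y_{in}\mid Q_i\overset{iid}\sim f_{Q_i}.$$
The hierarchical Dirichlet process [T06] is the case $\Pi=\mathrm{DP}(\gamma H)$. Given $G$, one group has density $p_G=E f_Q^{\otimes n}$. The data $\mathbf Y$ are $m$ independent draws from $p_{G_0}$.

We write $W_s$ for the Wasserstein distances, $V(p,q)=\int(p-q)_+$ and $h^2(p,q)=1-\int\sqrt{pq}$. Thus $h^2\le V\le\sqrt2\,h$. The posterior *contracts at rate* $\varepsilon$ if, for some constant $C$, its mass beyond distance $C\varepsilon$ from the truth tends to $0$ in probability. The modulus of the ordinary, one-level mixture problem is
$$\omega(t)=\sup\{W_1(Q,Q'):V(f_Q,f_{Q'})\le t\}.$$

### The known theorem

Nguyen's assumptions include the following.

- **(A1)** $h(f_\theta,f_{\theta'})\le C_1|\theta-\theta'|^r$ for some $r\ge1$.
- **(A2)** $\chi(f_\theta,f_{\theta'})\le M$, where $\chi(p,q)=\int p^2/q$.
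- **(A3)** $H(B(\theta,\rho))\ge\eta_0\rho^d$ for $\theta\in\Theta$ and $0<\rho\le1$.

His rates are expressed through an increasing function $\Psi$ such that
$$W_2(Q,Q')\lesssim\Psi\big(V(f_Q,f_{Q'})\big)\quad\text{whenever $W_2(Q,Q')$ is small enough.}\tag{1}$$
The *demixing rate* is $\delta_n=\Psi(u_n)$, where $u_n,\delta_n\to0$ and $e^{-nu_n^2}=o(\delta_n)$. He also requires an estimator of $Q$ that attains this rate with exponentially small failure probability.

**Nguyen's theorem** [N16, Theorem 2.2]. *Under these assumptions let $\alpha\le1$, $\Pi=\mathrm{DP}(\gamma H)$ and $m,n\to\infty$. If the posterior of $p_G$ contracts in $h$ at rate $\varepsilon_{mn}$, then the posterior of $G$ contracts in $W_1$ at rate $\varepsilon_{mn}+\Delta_n$, where:*

| support of $G_0$ | $\Delta_n$ |
|---|---|
| finite, with $\alpha^*=\alpha\min_{\theta\in\operatorname{spt}G_0} G_0\{\theta\}$ | $\delta_n^{\alpha^*/(\alpha^*+1)}$ |
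| "supersparse" with parameters $\gamma_0,\gamma_1$ | $\exp\{-[\log(1/\delta_n)]^{1/((1\vee\gamma_0)+\gamma_1)}\}$ |
| "ordinary sparse" with parameters $\gamma_0,\gamma_1$ | $[\log(1/\delta_n)]^{-1/(\gamma_0+\gamma_1)}$ |

We will not need the definitions of sparsity, only the evident fact that $\delta_n\lesssim\Delta_n$ in every row.

The original proof occupies Sections 4 and 5 of [N16] and part of its supplement. It uses transport distances between Dirichlet measures, estimates for tubes around the boundaries of test sets, and the Wong–Shen theory of maximum likelihood. The 2026 survey [NW26] still states the key inequality with a remainder that depends on the structure of the base measure, and calls it the most demanding part of the theory. I know of no other proof.

Sharper inequalities are known for models with finitely many components [WN22, DCTN25, NH26]. In particular, [WN22] and [NH26] gain a factor $\sqrt n$ on the atom locations from replication within groups. Those results do not cover infinitely many atoms, and I do not claim to improve them.

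### What is new

**Theorem 1.** *For all $n\ge1$, all $\alpha>0$ and all probability measures $G,G'$ on $\Theta$,*
$$W_1(G,G')\le Dv+\omega\big(\sqrt{v/n}\big),\qquad v=V(p_G,p_{G'}).\tag{2}$$
*Consequently Nguyen's theorem holds with $\Delta_n=\delta_n$, for every $G_0$, every $\alpha>0$ and every prior.*

If $\omega(0+)=0$, the right side of (2) vanishes with $v$. So (2) also covers fixed $n$ and nonatomic $G_0$, two cases left open in [N16].

Section 2 is the whole proof of Theorem 1. Sections 3 and 4 supply explicit values of $\omega$ and $\varepsilon_{mn}$, the latter recovering [N16, Theorem 2.1]. Section 5 recovers [N16, Theorem 2.3]. No result of [N16] is used.

## 2. Proof of Theorem 1

The only property of the Dirichlet process we need is that $EQ=G$. The idea is to remove from $G$ the part responsible for the excess of $p_G$ over $p_{G'}$, and to put in the corresponding part of $G'$.

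**The inequality.** Let $(Q,Y)$ and $(Q',Y')$ be single groups generated from $G$ and $G'$. Write $p=p_G$ and $p'=p_{G'}$. With $0/0=0$, put
$$a=\frac{(p-p')_+}{p},\qquad a'=\frac{(p'-p)_+}{p'},\qquad \mu=E[a(Y)Q],\qquad\mu'=E[a'(Y')Q'].$$
Then $0\le a,a'\le1$ and $ap-a'p'=p-p'$. The measures $\mu\le G$ and $\mu'\le G'$ both have mass $v$. Hence $\tilde G=G-\mu+\mu'$ is a probability measure, obtained from $G$ by moving mass $v$. Therefore
$$W_1(G,\tilde G)\le Dv.$$

Fix a measurable set $B$, and let $T(y)$ be the fraction of $y_1,\dots,y_n$ that lie in $B$. Given $Q$, the count $nT(Y)$ is binomial. So $Z=T(Y)-f_Q(B)$ has $EZ=0$ and $EZ^2\le1/(4n)$. The same holds for $Z'=T(Y')-f_{Q'}(B)$. Now
$$f_G(B)-f_{G'}(B)=\int T\,(p-p')=E[a(Y)T(Y)]-E[a'(Y')T(Y')].$$
Subtract $f_\mu(B)-f_{\mu'}(B)=E[a(Y)f_Q(B)]-E[a'(Y')f_{Q'}(B)]$. Since $Ea(Y)^2\le v$ and $Ea'(Y')^2\le v$, Cauchy–Schwarz gives
$$f_{\tilde G}(B)-f_{G'}(B)=E[a(Y)Z]-E[a'(Y')Z']\le2\sqrt{\frac v{4n}}=\sqrt{\frac vn}.$$
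As $B$ is arbitrary, $W_1(\tilde G,G')\le\omega(\sqrt{v/n})$. The triangle inequality gives (2).

**The consequence.** First, (1) implies $\omega\lesssim\Psi$. Indeed, $Q_s=(1-s)Q+sQ'$ satisfies $W_2(Q,Q_s)\le D\sqrt s$. So for a fixed small $s$,
$$sW_1(Q,Q')=W_1(Q,Q_s)\le W_2(Q,Q_s)\lesssim\Psi\big(V(f_Q,f_{Q'})\big).$$
Next, $e^{-nu_n^2}\to0$ forces $n^{-1/2}\le u_n$ for large $n$. As $v\le1$, inequality (2) gives, for all $G$,
$$W_1(G,G_0)\le\sqrt2\,D\,h(p_G,p_{G_0})+C\delta_n .$$
Thus contraction at rate $\varepsilon_{mn}$ in $h$ implies contraction at rate $\varepsilon_{mn}+\delta_n$ in $W_1$. ∎

**Remark (the parametric case).** If $G$ and $G_0$ have at most $k$ atoms, then $\tilde G\le G+G_0$ has at most $2k$. So (1) is needed only between $G_0$ and such measures. For strongly identifiable kernels it then holds with $\Psi(t)=\sqrt t$ [N13, Theorem 1]. This gives $\Delta_n=n^{-1/4}$, which improves the term $(n^{-1/4}\sqrt{\log n})^{\alpha^*}$ in Remark 2 after Nguyen's theorem.

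## 3. The modulus for location kernels

Let $f_\theta(x)=f(x-\theta)$ on $\mathbb R^d$, with $\hat f$ nowhere zero. Put $J(b)^2=\int_{[-1/b,1/b]^d}|\hat f|^{-2}$. Following [N16], call $f$ *ordinary smooth* if $J(b)\lesssim b^{-d\beta}$ as $b\to0$, and *supersmooth* if $J(b)\lesssim\exp(db^{-\beta})$. The next lemma is the usual smoothing argument, as in [N13, Theorem 2], applied to $W_1$.

**Lemma 2.** *For all $b,t>0$, $\omega(t)\lesssim b+tJ(b)$. Hence, as $t\to0$, $\omega(t)\lesssim t^{1/(1+d\beta)}$ for ordinary smooth $f$, and $\omega(t)\lesssim(\log\frac1t)^{-1/\beta}$ for supersmooth $f$.*

*Proof.* Let $\nu=Q-Q'$ with $V(f_Q,f_{Q'})\le t$, so that $|\hat\nu\hat f|\le2t$. By Kantorovich duality it suffices to bound $\int\varphi\,d\nu$ for 1-Lipschitz $\varphi:\Theta\to[0,D]$. Extend $\varphi$ to $\mathbb R^d$ as $\sup_\theta(\varphi(\theta)-|x-\theta|)_+$. The extension is 1-Lipschitz and compactly supported, with $\|\varphi\|_2\lesssim1$.

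Let $K$ be the probability density proportional to $\prod_j(\sin(x_j/4)/x_j)^4$, and let $K_b=b^{-d}K(\cdot/b)$. Since $K$ has a finite first moment, $\|\varphi-\varphi*K_b\|_\infty\lesssim b$. Since $\hat K$ vanishes outside $[-1,1]^d$, Fourier inversion, Cauchy–Schwarz and Plancherel give
$$\Big|\int\varphi*K_b\,d\nu\Big|\le\int_{[-1/b,1/b]^d}|\hat\varphi|\,\frac{2t}{|\hat f|}\lesssim tJ(b).$$
Finally, take $b=t^{1/(1+d\beta)}$ in the first case and $b=(\frac1{2d}\log\frac1t)^{-1/\beta}$ in the second. ∎

So for every $G_0$ one may take $\Delta_n=n^{-1/(2+2d\beta)}$ or $\Delta_n=(\log n)^{-1/\beta}$, respectively. For ordinary sparse $G_0$, the rates in [N16] are negative powers of $\log n$ and of $\log\log n$.

## 4. Rates for the marginal density

Theorem 1 accepts any rate $\varepsilon_{mn}$. Here we prove the specific rates that Nguyen inserts.

**Theorem 3.** *Assume (A1)–(A3). There is a constant $A$, independent of $m\ge3$, $n\ge1$ and $G_0$, such that*
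$$E\,\Pi\big(h(p_G,p_{G_0})>6\varepsilon\mid\mathbf Y\big)\le2m^{-3/4}$$
*in each of the following cases.*

- *(a) $\Pi=\mathrm{DP}(\gamma H)$ and $\varepsilon=A\,[n^d\log(mn)/m]^{1/(2d+2)}$.*
- *(b) $\Pi=\mathrm{DP}(\gamma H)$, $f_\theta=N(\theta,\Sigma)$ and $\varepsilon=A\,[(n+\log m)^{d+1}/m]^{1/2}$.*
- *(c) $G_0$ has at most $k$ atoms, $k$ is known, and $\varepsilon=A\,[\log(mn)/m]^{1/2}$. Here $\Pi$ is the law of $\sum_{i\le k}w_i\delta_{\vartheta_i}$, with $\vartheta_i\overset{iid}\sim H$ and independent weights $w\sim\mathrm{Dir}(\gamma/k,\dots,\gamma/k)$.*

Theorem 2.1 of [N16] has $n^{3d}$ in place of $n^d$ in (a), the larger numerator $n^{2d}(\log m)^{2d+1}\log n$ in (b), and the same rate in (c). For known $k$, that paper asks only that the prior's base measure have $k$ support points. We draw these points at random. The proof is the same if they are fixed at the atoms of $G_0$.

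### 4.1 A contraction lemma

Put $R(p,q)=\int p^{3/2}q^{-1/2}$. Like $\chi$, it is jointly convex and multiplicative over products. Moreover
$$h^2\le\log R,\qquad R\le1+\sqrt{2\chi}\;h.\tag{3}$$
The first bound follows from Jensen's inequality, which gives $R\ge1/(1-h^2)$. The second is Cauchy–Schwarz applied to $R-1=\int(p/\sqrt q)(\sqrt p-\sqrt q)$.

The next lemma is a finite-sample form of the standard criterion [GGV00]. Its proof is Walker's square-root argument [WLP07], with neighbourhoods of the kind used by Xing [X08].

**Lemma 4.** *Let $\Pi$ be a prior on a family $\mathcal P$ of densities, and let $X_1,\dots,X_m$ be i.i.d. from $p_0\in\mathcal P$. Suppose that*

- *(i) $\Pi\{p:\log R(p_0,p)\le\varepsilon^2\}\ge e^{-m\varepsilon^2}$;*
- *(ii) at most $e^{m\varepsilon^2}$ Hellinger balls of radius $2\varepsilon$ cover $\mathcal P$, apart from a set of prior mass at most $e^{-6m\varepsilon^2}$.*

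*Then $E\,\Pi(h(p,p_0)>6\varepsilon\mid X)\le2e^{-3m\varepsilon^2/4}$. If (i) holds for every $p_0\in\mathcal P$, then (ii) is automatic.*

*Proof.* Let $I_j(S)=\int_S\prod_{i\le j}(p/p_0)(X_i)\,\Pi(dp)$ and $F=\{p:h(p,p_0)>6\varepsilon\}$.

A covering ball $S$ that meets $F$ is convex and lies at distance at least $2\varepsilon$ from $p_0$. We have $I_j(S)=I_{j-1}(S)\,(q/p_0)(X_j)$, where $q$ is a mixture of members of $S$ determined by $X_1,\dots,X_{j-1}$. Since $\int\sqrt{qp_0}\le1-4\varepsilon^2$, induction gives $E\sqrt{I_m(S)}\le e^{-4m\varepsilon^2}$. The uncovered set $U$ has $E\sqrt{I_m(U)}\le\sqrt{\Pi(U)}$. Summing,
$$E\sqrt{I_m(F)}\le2e^{-3m\varepsilon^2}.$$

Restricting to the set in (i) and applying Jensen's inequality gives $E\,I_m(\mathcal P)^{-1/2}\le e^{m\varepsilon^2/2}e^{m\varepsilon^2}$. The posterior mass $I_m(F)/I_m(\mathcal P)$ is at most its own fourth root, so Cauchy–Schwarz gives the bound.

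For the last claim, take a maximal subset of $\mathcal P$ with pairwise distances above $2\varepsilon$. The $\varepsilon$-balls around its points are disjoint. Each has mass at least $e^{-m\varepsilon^2}$, by (i) and (3). So there are at most $e^{m\varepsilon^2}$ points. ∎

### 4.2 Prior mass

The Pólya urn [BM73] generates a group as follows. Draw a random partition $\mathcal S$ of $\{1,\dots,n\}$, whose law does not depend on $G$. Then give each block an independent parameter drawn from $G$. Thus
$$p_G(y)=E\prod_{S\in\mathcal S}\int\prod_{j\in S}f_\theta(y_j)\,G(d\theta).\tag{4}$$

For $0<\rho\le\frac12$, call $G'$ *$\rho$-near* $G$ if $G'\ge(1-\rho)G^\circ$ for some probability measure $G^\circ$ that can be coupled with $G$ so that $|\theta-\theta^\circ|^r\le\rho$ almost surely. In that case, with $L=2+\sqrt{2M}\,C_1$,
$$\log R(p_G,p_{G'})\le Ln\rho.\tag{5}$$
To see this, use the coupling in each block of (4). Convexity, (3), (A1) and (A2) give $R(p_G,p_{G^\circ})\le(1+\sqrt{2M}\,C_1\rho)^n$. Also $p_{G'}\ge(1-\rho)^np_{G^\circ}$ by (4), which costs a further factor $(1-\rho)^{-n/2}\le e^{n\rho}$.

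Next, let $w\sim\mathrm{Dir}(a_1,\dots,a_N)$ with $a=\sum a_i$, and let $g$ be a probability vector. In the spirit of [GGV00, Lemma 6.1],
$$P\big(w_i\ge(1-\rho)g_i\text{ for all }i\big)\ge\rho^{N+a}\prod_{i=1}^N\frac{a_i}{a+N}.\tag{6}$$
Indeed, substitute $w=(1-\rho)g+\rho u$ with $u$ in the simplex, and use $w_i^{a_i-1}\ge(\rho u_i)^{a_i}$. The Dirichlet integral gives the lower bound $\rho^{N-1+a}\,\Gamma(a)\prod_i a_i/\Gamma(a+N)$, which implies (6).

It follows that, for every $G$,
$$\mathrm{DP}(\gamma H)\{G'\text{ is $\rho$-near }G\}\ge\exp\big\{-C\min(\rho^{-d},|\operatorname{spt}G|)\log(1/\rho)\big\}.\tag{7}$$
For this, partition $\Theta$ into the Voronoi cells of a maximal $\rho/2$-separated set. There are $O(\rho^{-d})$ cells. Each has diameter at most $\rho$ and, by (A3), $H$-mass $\gtrsim\rho^d$. Merge the $G$-null cells, if any, into one. If $G'(B)\ge(1-\rho)G(B)$ for every cell $B$, then $G'$ is $\rho$-near $G$, with $G^\circ=\sum_BG(B)\,G'(\cdot\mid B)$. Now apply (6), in which each factor $a_i/(a+N)$ is $\gtrsim\rho^{2d}$.

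### 4.3 Proof of Theorem 3

We may assume $A\ge1$ and $\varepsilon<1$. In all three cases $m\varepsilon^2\ge\log m$. So it suffices to check condition (i) of Lemma 4 at every $p_G$ in the model.

**(a)** Take $\rho=\varepsilon^2/(Ln)\ge1/(Lmn)$. By (5) and (7), the prior mass is at least $\exp\{-C(n/\varepsilon^2)^d\log(mn)\}$. This is at least $e^{-m\varepsilon^2}$ for large $A$.

**(c)** Take the same $\rho$, and let $G=\sum_{i\le k}g_i\delta_{\theta_i}$. A draw from $\Pi$ is $\rho$-near $G$ if $|\vartheta_i-\theta_i|\le\rho$ and $w_i\ge(1-\rho)g_i$ for all $i$. By (A3) and (6) this has probability $\gtrsim\rho^{kd+k+\gamma}$, hence at least $e^{-m\varepsilon^2}$ for large $A$. Now use (5).

**(b)** We match moments, as in [GV01, WY20]. By Carathéodory's theorem, some probability measure $G^*$ on $\Theta$ with at most $(\ell+1)^d$ atoms has the same moments as $G$ up to degree $\ell$. Put $\nu=G-G^*$, $\langle\theta,\theta'\rangle=\theta^\top\Sigma^{-1}\theta'$ and $b=\sup_\Theta\langle\theta,\theta\rangle$. For $s\le n$, Cauchy–Schwarz against the density of $N(0,\Sigma)^{\otimes s}$ gives
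$$\Big\|\int f_\theta^{\otimes s}\,\nu(d\theta)\Big\|_1^2\le\iint e^{s\langle\theta,\theta'\rangle}\nu(d\theta)\nu(d\theta')\le4\sum_{j>\ell}\frac{(nb)^j}{j!}\le4e^{enb-\ell}.$$
By (4), $V(p_G,p_{G^*})\le ne^{(enb-\ell)/2}$.

Let $\eta=M^{-n/2}/(3m)$. Some $\ell=O(n+\log m)$ makes $h(p_G,p_{G^*})\le\eta$. Let $G'$ be $\rho$-near $G^*$, where $\rho=\eta^2/(Ln)$. Then $h(p_G,p_{G'})\le2\eta$, by (5), (3) and the triangle inequality. Also $\chi(p_G,p_{G'})\le M^n$ by convexity. So (3) gives
$$R(p_G,p_{G'})\le1+1/m\le e^{\varepsilon^2}.$$
By (7), such $G'$ have prior mass at least $\exp\{-C(n+\log m)^{d+1}\}$. This is at least $e^{-m\varepsilon^2}$ for large $A$. ∎

## 5. Borrowing strength

The same tools give Nguyen's remaining theorem. Let $G_0=\sum_{i\le k}\pi_i\delta_{\theta_i}$, with distinct $\theta_i$ and $\pi_i>0$, and let $Q^*=\sum_{i\le k}q_i\delta_{\theta_i}$. An extra group $X$, independent of $\mathbf Y$, consists of $\tilde n$ i.i.d. draws from $f_{Q^*}$. It is modelled with its own $Q_0\sim\mathrm{DP}(\alpha G)$.

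**Theorem 5.** *Assume (A1), (A2) and $\alpha\le1$. There are constants $A$ and $\tilde n_0$ such that, for all $\tilde n\ge\tilde n_0$, all $\kappa>0$ and all $m,n$,*
$$E\,\Pi\big(h(f_{Q_0},f_{Q^*})>6\varepsilon\mid X,\mathbf Y\big)\le E\,\Pi\big(W_1(G,G_0)>\kappa\mid X,\mathbf Y\big)+2\tilde n^{-3/4}$$
*in each of the following cases.*

- *(a) $\varepsilon=A\,[(\log\tilde n/\tilde n)^{1/(d+2)}+\kappa^{r/2}]$.*
- *(b) $\varepsilon^2=(k+3)\log\tilde n/\tilde n$ and $\kappa\le\tilde n^{-6k-20}$.*

Theorem 2.3 of [N16] assumes that the first term on the right tends to $0$ for $\kappa=C\delta_{mn}$, where $\delta_{mn}$ is a given rate. Its part (i) follows from (a). Its parts (ii) and (iii) follow from (b), with its unspecified exponent $M_0$ taken to be $5k+21$. The ordinary smooth and supersmooth hypotheses are not needed.

*Proof.* Condition on $\mathbf Y$ and on the event $W_1(G,G_0)\le\kappa$. (If this event is null given $\mathbf Y$, there is nothing to prove.) The law of $Q_0$ is then a mixture of laws $\mathrm{DP}(\alpha G)$ with $W_1(G,G_0)\le\kappa$, and it does not depend on $X$. We apply Lemma 4 to this prior and the sample $X$. Our cover will not depend on $G$, so it suffices to check (i) and (ii) for each such $G$. We may assume $\varepsilon<1$.

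*Condition (i).* Let $\rho=1/\tilde n+(2\kappa/\min_i\pi_i)^r$. For large $A$ and $\tilde n_0$ we have $L\rho\le\varepsilon^2$, and the balls $B_i=B(\theta_i,\rho^{1/r})$ are disjoint. Markov's inequality gives $G(B_i)\ge\pi_i-\kappa\rho^{-1/r}\ge\pi_i/2$.

By the aggregation property of Dirichlet laws, we can arrange that $Q_0(B_i)\ge w_i$ for $1\le i\le k$, where
$$(w_0,\dots,w_k)\sim\mathrm{Dir}(\alpha/2,\alpha\pi_1/2,\dots,\alpha\pi_k/2).$$
By (6) with $g=(0,q_1,\dots,q_k)$, the measure $Q_0$ is $\rho$-near $Q^*$ with probability at least $c\rho^{k+2}\ge\tilde n^{-k-3}\ge e^{-\tilde n\varepsilon^2}$. Now use (5) with $n=1$.

*Condition (ii).* In case (a), let $S$ be a $c'\varepsilon$-net of $\Theta$ with $O(\varepsilon^{-d})$ points, where $c'=\min(1,1/C_1)$. In case (b), let $S=\operatorname{spt}G_0$. In both cases $|S|\log(\tilde n+1)\le\tilde n\varepsilon^2$. Round weights to multiples of $1/\tilde n$ and use $h^2\le V\le|S|/\tilde n$. This covers the mixtures supported on $S$ by at most $(\tilde n+1)^{|S|}\le e^{\tilde n\varepsilon^2}$ balls of radius $\varepsilon$.

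Let $\bar Q$ be obtained by moving the mass of $Q_0$ to the nearest points of $S$. By convexity,
$$h^2(f_{Q_0},f_{\bar Q})\le C_1^2\int\operatorname{dist}(\theta,S)^{2r}\,Q_0(d\theta).$$
In case (a) this is always at most $\varepsilon^2$. In case (b) its prior mean is $O(\kappa)$, because $EQ_0=G$. So it exceeds $\varepsilon^2$ with probability $O(\tilde n\kappa)$, which is at most $\tilde n^{-6(k+3)}=e^{-6\tilde n\varepsilon^2}$ for large $\tilde n$. Doubling the radii of the balls gives (ii). ∎
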